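\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\soc}{soc}

\title[The Eisenbud-Griffith theorem for coalgebras]
{A short proof of the Eisenbud-Griffith theorem for coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'omez-Torrecillas and Navarro showed that the subcoalgebras of a
prime, hereditary and strictly quasi-finite coalgebra are serial. We
derive this from two elementary lemmas, with no use of localization
or quivers. The same proof covers semiprime coalgebras. As a
complement, we recover the list of valued Gabriel quivers of serial
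coalgebras and show that strict quasi-finiteness on one side is
enough.
\end{abstract}

\maketitle

\section*{Introduction}

Eisenbud and Griffith proved that the proper factor rings of a
hereditary noetherian prime ring are serial \cite[Corollary 3.2]{EG}.
Building on the theory of serial coalgebras of \cite{CG},
G\'omez-Torrecillas and Navarro obtained the following counterpart
\cite[Corollary 5.3]{GN}: \emph{over any field, if a coalgebra is
prime, hereditary, and left and right strictly quasi-finite, then all
its subcoalgebras are serial}. Their proof reduces the problem to
socle-finite coalgebras, computes the effect of localization on the
labels of the valued Gabriel quiver, studies the localizations at one
and at two vertices, and ends by applying their classification of the
quivers of serial coalgebras. Navarro later passed from prime to
semiprime coalgebras \cite[Corollary 3.7]{N}, by decomposing the
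coalgebra into prime summands and applying the result of \cite{GN} to
each of them.

In this note we give a direct argument. Over a semiprime hereditary
coalgebra, an indecomposable injective comodule $E$ with two
incomparable subcomodules maps onto $E\oplus E$, and iterating this
map yields a quotient of $E$ which is not quasi-finite. Section
\ref{morphisms} contains the two lemmas required, and Section
\ref{main} the proof of the theorem (Corollary \ref{EGtheorem}). The
lemmas have antecedents in \cite{GN} and \cite{N}, which we point out
in due place. Our contribution is to combine them inside the original
coalgebra, so that the reductions and the analysis of quivers become
unnecessary. Section \ref{quivers} is a complement on which the proof
does not depend. There we reprove the classification
\cite[Theorem 1.5]{GN} and use it to drop the finiteness hypothesis
on one side (Corollary \ref{oneside}).

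In what follows $C$ is a coalgebra over an arbitrary field $K$, not
necessarily basic, and comodules are right comodules unless we say
otherwise. We use freely the following standard facts, see \cite{Sw}
and \cite{Gr}.
\begin{enumerate}[$(a)$]
\item The $C$-comodules form a full subcategory of the left modules
over the dual algebra $C^*$, closed under submodules, quotients and
direct sums. Each element of a comodule generates a finite
dimensional subcomodule. In particular, a non-zero comodule contains
a simple one.
\item Injective envelopes exist. The indecomposable injective
comodules are the envelopes of the simple comodules, and each of them
is isomorphic to a direct summand of $C$.
\item The map $u\mapsto (u\otimes \mathrm{id})\Delta$ is an
anti-isomorphism from $C^*$ onto the ring $\End_C(C)$ of comodule
endomorphisms. If $I$ is an ideal of $C^*$, then
$I^\perp=\{c\in C : u(c)=0 \text{ for all } u\in I\}$ is a
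subcoalgebra.
\end{enumerate}

A comodule is \emph{uniserial} if any two of its subcomodules are
comparable by inclusion. We call $C$ \emph{right serial} if its
indecomposable injective right comodules are uniserial, and
\emph{serial} if the same also holds on the left. A comodule $M$ is
\emph{quasi-finite} if $\dim_K\Hom_C(N,M)<\infty$ for all finite
dimensional $N$, and \emph{strictly quasi-finite} if all its
quotients are quasi-finite \cite{GNT}. The coalgebra $C$ is right
(left) strictly quasi-finite if it is so as a right (left) comodule.
It is \emph{hereditary} if quotients of injective comodules are
injective, a condition which is left-right symmetric \cite{NTZ}.
Finally, for subcoalgebras $A$ and $B$, put
$$A\wedge B=\Delta^{-1}(A\otimes C+C\otimes B).$$
Then $C$ is \emph{prime} if $A\wedge B=C$ forces $A=C$ or $B=C$, and
\emph{semiprime} if $A\wedge A=C$ forces $A=C$. Thus prime coalgebras
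are semiprime.

\section{Two lemmas on morphisms of comodules}\label{morphisms}

Semiprimeness enters only through our first lemma. That $C^*$ is
semiprime along with $C$ is noted in \cite[Section 3]{N}, and a
version of the conclusion for indecomposable injectives is obtained
by localization in the proof of \cite[Theorem 3.6]{N}.

\begin{lemma}\label{back}
Let $C$ be semiprime and let $E$ and $F$ be direct summands of the
right comodule $C$. If $\Hom_C(E,F)\neq 0$, then
$\Hom_C(F,E)\neq 0$.
\end{lemma}
\begin{proof}
Let $I$ be an ideal of $C^*$ with $I^2=0$ and set $A=I^\perp$. Since
$(u\otimes v)\Delta=uv=0$ for all $u,v\in I$, we have
$$\Delta(C)\subseteq (I\otimes I)^\perp=A\otimes C+C\otimes A.$$
So $A\wedge A=C$, whence $A=C$ and $I=0$. Therefore $C^*$, and with
it $\End_C(C)$, is a semiprime ring.

Let $\pi:C\to E$ be a projection and $p:E\to F$ a non-zero morphism,
and regard $w=p\pi$ as a non-zero element of $\End_C(C)$. There is
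$h\in\End_C(C)$ with $whw\neq 0$. As $w(C)\subseteq F$, the morphism
$\pi h|_F:F\to E$ is not zero.
\end{proof}

The second lemma is dual to the familiar fact that a non-zero module
of finite Goldie dimension cannot contain the direct sum of two
copies of itself, which underlies the usual proof that noetherian
domains are Ore. The case in which $M=C$ is hereditary and colocal
with $C/\soc C\cong C\oplus C$ is \cite[Example 5.1]{GN}.

\begin{lemma}\label{double}
A non-zero comodule $M$ which maps onto $M\oplus M$ is not strictly
quasi-finite.
\end{lemma}
\begin{proof}
Let $(f,g):M\to M\oplus M$ be an epimorphism, and consider the
$C^*$-linear map
$$\Phi:M\longrightarrow \prod_{n\geq 0}M,\qquad
\Phi(y)=\bigl(f(y),\,fg(y),\,fg^2(y),\ldots\bigr).$$
Given $x_0,\ldots,x_n\in M$, set $y_{n+1}=0$ and choose successively
$y_n,\ldots,y_0\in M$ with $f(y_i)=x_i$ and $g(y_i)=y_{i+1}$. Then
$\Phi(y_0)=(x_0,\ldots,x_n,0,0,\ldots)$. Hence the quotient comodule
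$M/\Ker\Phi\cong\Phi(M)$ contains $\bigoplus_{n\geq 0}M$. For a
simple subcomodule $S$ of $M$, the space $\Hom_C(S,M/\Ker\Phi)$ is
therefore infinite dimensional.
\end{proof}

\section{The Eisenbud-Griffith theorem}\label{main}

We can now treat the indecomposable injective comodules one at a
time. We test uniseriality in the usual way, by factoring out the
intersection of two subcomodules (cf. \cite[Section 4]{LS}).

\begin{theorem}\label{uniserial}
Let $C$ be semiprime and hereditary. Then every strictly quasi-finite
indecomposable injective $C$-comodule $E$ is uniserial.
\end{theorem}
\begin{proof}
Suppose that $U$ and $V$ are incomparable subcomodules of $E$. Their
images in $Q=E/(U\cap V)$ are non-zero and have zero intersection, so
$Q$ contains a direct sum $S_1\oplus S_2$ of two simple comodules.
Let $E_i$ be the injective envelope of $S_i$. Since $C$ is
hereditary, $Q$ is injective, and so it has $E_1\oplus E_2$ as a
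direct summand. Thus $E$ maps onto $E_1\oplus E_2$.

By Lemma \ref{back}, there are non-zero morphisms $q_i:E_i\to E$ for
$i=1,2$. The image of $q_i$ is a quotient of $E_i$, hence injective,
hence a direct summand of the indecomposable comodule $E$. So each
$q_i$ is onto, and the composite
$$E\longrightarrow E_1\oplus E_2
\xrightarrow{\ q_1\oplus q_2\ } E\oplus E$$
is an epimorphism. This contradicts Lemma \ref{double}.
\end{proof}

Both \cite[Corollary 5.3]{GN} and \cite[Corollary 3.7]{N} are
contained in the following consequence.

\begin{corollary}\label{EGtheorem}
Let $C$ be a hereditary, left and right strictly quasi-finite
coalgebra over an arbitrary field. If $C$ is prime, or only
semiprime, then every subcoalgebra $D$ of $C$ is serial.
\end{corollary}
\begin{proof}
Let $X$ be an indecomposable injective right $D$-comodule. Viewed as
a $C$-comodule, $X$ has the same subcomodules. It is then an
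essential extension of a simple $C$-comodule, and so it embeds in an
indecomposable injective $C$-comodule $E$. Being a quotient of $C$,
the comodule $E$ is strictly quasi-finite. By Theorem \ref{uniserial}
it is uniserial, and hence so is $X$. The hypotheses are left-right
symmetric, so the same argument applies to left $D$-comodules.
\end{proof}

\section{Valued Gabriel quivers and one-sided finiteness}\label{quivers}

The proof in \cite{GN} also determines the quiver of the coalgebra,
and we close by recovering this information. Let $\{S_i\}$ represent
the isomorphism classes of simple $C$-comodules, let $E_i$ be the
injective envelope of $S_i$, and let $G_i=\End_C(S_i)$, a finite
dimensional division algebra. The right \emph{valued Gabriel quiver}
of $C$ has the indices $i$ as vertices, and one arrow $i\to j$
whenever $\Ext^1_C(S_i,S_j)\neq 0$. This arrow carries the label
$$\bigl(\dim_{G_i}\Ext^1_C(S_i,S_j),\
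\dim_{G_j}\Ext^1_C(S_i,S_j)\bigr).$$

The next two statements are Proposition 1.3 and Theorem 1.5 of
\cite{GN}, see also \cite[Proposition 1.7 and Theorem 2.10]{CG}. We
keep the plan of \cite{GN} but work with finite dimensional
comodules. Duality of vector spaces then takes the place of
irreducible morphisms and of the duality between injective comodules.

\begin{lemma}\label{right}
The coalgebra $C$ is right serial if and only if no vertex receives
more than one arrow and every label has first component $1$.
\end{lemma}
\begin{proof}
Applying $\Hom_C(S_i,-)$ to $0\to S_j\to E_j\to E_j/S_j\to 0$ gives a
$G_i$-linear isomorphism
$\Ext^1_C(S_i,S_j)\cong\Hom_C(S_i,E_j/S_j)$. So the condition on the
quiver means that $\soc(E_j/S_j)$ is zero or simple for all $j$. This
certainly holds if $C$ is right serial.

Conversely, assume that it holds, and let $M$ be finite dimensional
with simple socle $S_j$. Then $M/S_j$ embeds in $E_j/S_j$, so it is
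zero or has simple socle. By induction on the dimension, $M/S_j$ is
uniserial. Hence so is $M$, whose non-zero subcomodules all contain
$S_j$. Now, if $U,V\subseteq E_j$ were incomparable, two elements
$u\in U\setminus V$ and $v\in V\setminus U$ would generate a
non-uniserial finite dimensional comodule with socle $S_j$. Thus
$E_j$ is uniserial.
\end{proof}

\begin{theorem}\label{shape}
The coalgebra $C$ is serial if and only if all labels are $(1,1)$ and
each vertex emits at most one arrow and receives at most one arrow.
If $C$ is indecomposable, this means that all labels are $(1,1)$ and
the quiver is one of the following:
\begin{enumerate}[$(a)$]
\item an interval of $\mathbb{Z}$ with arrows $i\to i+1$, that is,
$\mathbb{A}_n$, $\mathbb{A}_\infty$, ${}_\infty\mathbb{A}$ or
${}_\infty\mathbb{A}_\infty$;
\item an oriented cycle $\widetilde{\mathbb{A}}_n$ with $n\geq 1$
vertices.
\end{enumerate}
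\end{theorem}
\begin{proof}
The functor $M\mapsto M^*$ is an exact $K$-linear duality between
finite dimensional right and left comodules. As extensions of simple
comodules are finite dimensional, it identifies $\Ext^1_C(S_i,S_j)$
with $\Ext^1_C(S_j^*,S_i^*)$, compatibly with the anti-isomorphisms
$G_i\to\End_C(S_i^*)$. So the left quiver arises from the right one
by reversing the arrows and interchanging the two components of each
label. The first assertion now follows from Lemma \ref{right} applied
on both sides.

The quiver of an indecomposable coalgebra is connected (\cite{M}, see
also \cite[Corollary 2.4]{Si}). Under the stated conditions it is
therefore exhausted by following the arrows forwards and backwards
from a single vertex. We get $(b)$ if some vertex is repeated, and
$(a)$ otherwise.
\end{proof}

\begin{corollary}\label{oneside}
Let $C$ be semiprime, hereditary and right strictly quasi-finite.
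Then each connected component of its valued Gabriel quiver is
$\mathbb{A}_1$ or some $\widetilde{\mathbb{A}}_n$, with labels
$(1,1)$, and every subcoalgebra of $C$ is serial.
\end{corollary}
\begin{proof}
By Theorem \ref{uniserial}, $C$ is right serial, so Lemma \ref{right}
applies. If $E_j\neq S_j$, there is a unique arrow $i\to j$, and
$E_j/S_j\cong E_i$ because this quotient is injective with socle
$S_i$.

Fix an arrow $i\to j$. Lemma \ref{back} provides a non-zero morphism
$q:E_i\to E_j$, which is onto as in the proof of Theorem
\ref{uniserial}. Since $E_i$ is uniserial, $\Ker q$ lies in the
subcomodule generated by any element outside $\Ker q$, so it has
finite length $m\geq 0$. Thus $E_j\cong E_i/\Ker q$ is obtained from
$E_i$ by factoring out the socle $m$ times. By the previous
paragraph, there is a path of length $m$ from $j$ to $i$. Hence every
arrow lies on an oriented cycle. As no vertex receives two arrows,
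two cycles with a common vertex coincide, and so each component is an
isolated vertex or a cycle.

If $i\to j$ has label $(1,d)$, then
$$\dim_KG_i=\dim_K\Ext^1_C(S_i,S_j)=d\cdot\dim_KG_j.$$
Multiplying these equalities around a cycle shows that every $d$
equals $1$. By Theorem \ref{shape}, $C$ is serial. So are its
subcoalgebras, by the embedding used in the proof of Corollary
\ref{EGtheorem}.
\end{proof}

\end{document}
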